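\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{itemsep=0pt,label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\numberwithin{equation}{section}

\begin{document}

\title{Fast exact sampling of skew standard tableaux via stairs decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that returns an exactly uniform standard tableau of any skew shape $\lambda/\mu$ with $N$ boxes in expected time $O(\delta N\log N)$, where $\delta$ is the diagonal length of $\lambda$. This is $O(N^2\log N)$ for all skew shapes and $O(N^{3/2}\log N)$ when $|\lambda|=O(N)$. The previous general bound, which holds for all posets, was $O(N^3\log N)$. The algorithm draws a weighted tableau of the inner shape $\mu$ by transforming a planar network without subtractions, and then grows this tableau by a local Markov chain with integer rates. We also approximate the number of standard tableaux of $\lambda/\mu$ deterministically in time $O(\delta N)$.
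\end{abstract}

\section{Introduction}

Let $\mu\subset\lambda$ be Young diagrams. Write $n=|\lambda|$ and $N=|\lambda|-|\mu|$, and assume that $N\geq2$. Let $\delta$ be the number of boxes on the main diagonal of $\lambda$, and let $d_{\lambda/\mu}$ be the number of standard tableaux of shape $\lambda/\mu$. Deleting an empty row or column of $\lambda/\mu$ does not affect its standard tableaux, so we assume that there is none. Then $\lambda$ has at most $N$ rows and $N$ columns, hence
\begin{equation}\label{eq:sizes}
\delta\leq\min(N,\sqrt n)\qquad\text{and}\qquad n\leq 2\delta N.
\end{equation}

For straight shapes, that is when $\mu=\emptyset$, two proofs of the hook length formula double as fast samplers of uniform standard tableaux: the hook walk of Greene, Nijenhuis and Wilf \cite{GNW}, and the bijection of Novelli, Pak and Stoyanovskii \cite{NPS}. For skew shapes the hook length formula is replaced by weighted sums with exponentially many terms, due to Okounkov and Olshanski \cite{OO} and to Naruse \cite{Naruse}. These sums have been related to lozenge tilings \cite{MPP,MZ}, and Konvalinka \cite{Konvalinka} proved Naruse's formula by an insertion algorithm. However, they have not led to a comparably fast sampler.

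One can sample in polynomial time using Aitken's determinant \cite{Aitken}, in the spirit of \cite{Wilson}, or using the density method \cite{BMW} for suitable shapes. Exact implementations of these methods manipulate integers with up to order $N\log N$ bits. To our knowledge, the best published bound valid for all skew shapes is the one that holds for linear extensions of an arbitrary poset with $N$ elements. Building on work of Bubley and Dyer \cite{BD}, Huber \cite{Huber} samples these exactly in expected time
\begin{equation}\tag{H}\label{eq:Huber}
O(N^3\log N).
\end{equation}

We prove the following.

\begin{theorem}\label{thm:main}
There is a randomized algorithm which, given $\lambda$ and $\mu$, returns an exactly uniform standard tableau of shape $\lambda/\mu$ in expected time $O(\delta N\log N)$.
\end{theorem}

All numbers used by the algorithm are stored on $O(\log N)$ bits, apart from random refinements of constant expected cost. The bit complexity is therefore $\delta N(\log N)^{O(1)}$. By \eqref{eq:sizes}, Theorem~\ref{thm:main} improves on \eqref{eq:Huber} by a factor at least $N$ for every skew shape. The gain is at least of order $N^{3/2}$ when $\lambda/\mu$ fills a positive proportion of $\lambda$. When $\delta$ is bounded, the running time is nearly linear.

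The same computation also counts tableaux approximately.

\begin{theorem}\label{thm:count}
Fix $A>0$. There is a deterministic algorithm which computes $d_{\lambda/\mu}$ in floating-point form, with relative error at most $N^{-A}$, in time $O(\delta N)$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:count} are proved in Section~\ref{s:conclusion}. They rest on two results about a family of weighted tableaux, which we now define. Cut $\lambda$ into $2\delta$ lines by removing alternately its first row and its first column. This is the stairs decomposition, which was used in \cite{OTT,Teyssier} to bound $d_{\lambda/\mu}$. The lines have lengths
\[
L_{2a-1}=\lambda_a-a+1,\qquad L_{2a}=\lambda'_a-a\qquad(1\leq a\leq\delta).
\]
A \emph{stairs tableau} is a filling $T$ of a Young diagram $\sh T$ with integers from $1$ to $2\delta$, weakly decreasing along rows and columns, in which no odd value is repeated in a column and no even value is repeated in a row. Denoting the content of a box $u$ by $c(u)$, we set
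\[
w_t(c)=\begin{cases}L_t-c&\text{if $t$ is odd,}\\ L_t+c&\text{if $t$ is even,}\end{cases}
\qquad
w(T)=\prod_{u\in\sh T}w_{T(u)}(c(u)),
\qquad
S(\mu)=\sum_{\sh T=\mu}w(T).
\]
We will see that $w(T)\geq0$ and $S(\mu)>0$. Let $\pi_\mu$ be the probability measure $w(\cdot)/S(\mu)$ on stairs tableaux of shape $\mu$.

A \emph{raise} of $T$ turns it into another stairs tableau, either by increasing one entry or by adding one box with an entry. If it writes $t$ in the box $u$, its \emph{rate} is $w_t(c(u))$. Our first intermediate result plays the role of the hook walk.

\begin{theorem}\label{thm:growth}
Start from a stairs tableau with law $\pi_\mu$. Repeatedly perform a raise, chosen with probability proportional to its rate, until the shape is $\lambda$. Then the order in which the boxes of $\lambda/\mu$ appear is a uniform standard tableau. Moreover, at most $2\delta N$ raises are performed.
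\end{theorem}

Theorem~\ref{thm:growth} is proved in Section~\ref{s:growth}. The chain is a push-block dynamics in the sense of Borodin and Ferrari \cite{BF}, with position-dependent rates as in the work of Assiotis \cite{Assiotis}. Here the levels are alternately rows and columns, and the rates vanish so as to confine the shape to $\lambda$. Our second intermediate result provides the starting point of the chain.

\begin{theorem}\label{thm:seed}
One can sample exactly from $\pi_\mu$ in expected time $O(\delta N)$.
\end{theorem}

Theorem~\ref{thm:seed} is proved in Section~\ref{s:seed}. We encode stairs tableaux by non-intersecting paths and simplify the underlying network by the local moves of total positivity \cite{Lusztig,BFZ}. The numerical stability of these moves was exploited by Demmel and Koev \cite{DK,Koev}. Undoing local moves at random is the principle of domino shuffling \cite{Propp}, see also \cite{BP}. Two features give the stated bound. The simplified part of the network always has size $O(\delta h)$, where $h$ is the local thickness of $\lambda/\mu$. Rounding errors are all in the same direction, so that rejection removes them exactly.

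\section*{Notation}

We use the English convention: the box $(i,j)$ lies in row $i$ and column $j$, and has content $j-i$. The conjugate of $\lambda$ is $\lambda'$, and $H(\lambda)$ is the product of its hook lengths. We write $\ell_c$ and $r_c$ for the numbers of boxes of content $c$ in $\lambda$ and in $\mu$, and we set $h_c=\ell_c-r_c$. Thus $\ell_c\leq\delta$ and $\sum_ch_c=N$.

Time is measured on a random access machine with words of $\Theta(\log N)$ bits, on which an arithmetic operation or the generation of a random word has unit cost. Implicit constants are absolute, except that they may depend on $A$ in Theorem~\ref{thm:count}.

\section{Growing a stairs tableau}\label{s:growth}

\subsection{Admissible tableaux}

Set $\lambda^{[1]}=\lambda$. Let $\lambda^{[t+1]}$ be obtained from $\lambda^{[t]}$ by deleting the first row if $t$ is odd, or the first column if $t$ is even, and moving what remains back to the corner. This deletes $L_t$ boxes, and $\lambda^{[2\delta+1]}=\emptyset$.

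We extend a stairs tableau $T$ by $0$ outside its shape, and we set $\nu^t=\{u: T(u)\geq t\}$. In this way stairs tableaux are identified with chains of diagrams
\[
\sh T=\nu^1\supset\nu^2\supset\cdots\supset\nu^{2\delta+1}=\emptyset
\]
in which $\nu^t/\nu^{t+1}$ is a horizontal strip for odd $t$ and a vertical strip for even $t$. We call $T$ \emph{admissible} if $\nu^t\subset\lambda^{[t]}$ for all $t$.

\begin{lemma}\label{lem:admissible}
\begin{enumerate}
\item If $T$ is admissible, all factors of $w(T)$ are positive. Otherwise $w(T)=0$.
\item We have $S(\kappa)\geq1$ for every diagram $\kappa\subset\lambda$.
\item If $T$ is admissible of shape $\mu$, then $|\lambda^{[t]}|-|\nu^t|\leq N$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\nu^{t+1}\subset\lambda^{[t+1]}$ and that $t$ is odd. For $i\geq2$ we have
\[
\nu^t_i\leq\nu^{t+1}_{i-1}\leq\lambda^{[t+1]}_{i-1}=\lambda^{[t]}_i,
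\]
so $\nu^t\subset\lambda^{[t]}$ if and only if $\nu^t_1\leq L_t$. If this holds, every box of $\nu^t$ has content less than $L_t$, and the entries $t$ contribute positive factors. If it fails, then since $\nu^{t+1}_1\leq L_t$, the box $(1,L_t+1)$ has entry $t$ and contributes the factor $0$. The case of even $t$ is the transpose. We conclude by descending induction on $t$.

(b) The chain $(\lambda^{[t]})_t$ defines an admissible tableau of shape $\lambda$. Its restriction to $\kappa$ is admissible, and weights are integers.

(c) The strip $\nu^t/\nu^{t+1}$ has at most $L_t$ boxes. Indeed, for odd $t$ it is a horizontal strip inside a diagram with $L_t$ columns, and similarly for even $t$. Hence $|\lambda^{[t]}|-|\nu^t|$ is non-increasing in $t$, and it equals $N$ for $t=1$.
\end{proof}

Set $w_0(c)=1$. If a raise $T\to T'$ changes the entry of $u$ from $t_0\geq0$ to $t$, then
\begin{equation}\label{eq:flow}
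w(T)\,w_t(c(u))=w(T')\,w_{t_0}(c(u)).
\end{equation}
By Lemma~\ref{lem:admissible}(a), when $T$ is admissible the rate is positive if $T'$ is admissible, and zero otherwise. So the chain of Theorem~\ref{thm:growth} stays among admissible tableaux. Note also that $T$ is admissible whenever $T'$ is.

\subsection{A balance identity}

A \emph{lowering} of $T$ decreases one entry to a positive value, so that the result is a stairs tableau. If it writes $t$ in the box $u$, we give it the rate $w_t(c(u))$. Let $U(T)$ and $D(T)$ be the total rates of the raises and of the lowerings of $T$.

\begin{lemma}\label{lem:balance}
For every stairs tableau $T$ we have $U(T)-D(T)=n-|\sh T|$.
\end{lemma}

\begin{proof}
Fix an odd $t$ and write $\alpha=\nu^t$ and $\beta=\nu^{t+1}$, so that $\alpha_i\geq\beta_i\geq\alpha_{i+1}$. When an entry is changed to $t$, the other strips are unchanged, except that one of them may lose a box. Hence the entry of $u$ can be raised to $t$ exactly when $\alpha\cup\{u\}$ is a diagram that differs from $\beta$ by a horizontal strip. It can be lowered to $t$ exactly when $\beta\setminus\{u\}$ is a diagram that differs from $\alpha$ by a horizontal strip.

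There is always a raise at $(1,\alpha_1+1)$, with rate $L_t-\alpha_1$. The remaining possibilities come in pairs, one for each $i$ such that $\alpha_{i+1}<\beta_i$: a raise at $(i+1,\alpha_{i+1}+1)$, with rate $L_t-\alpha_{i+1}+i$, and a lowering at $(i,\beta_i)$, with rate $L_t-\beta_i+i$. The value $t$ therefore contributes
\[
L_t-\alpha_1+\sum_{i\geq1}(\beta_i-\alpha_{i+1})=L_t-|\nu^t|+|\nu^{t+1}|
\]
to $U(T)-D(T)$. By transposition the same holds for even $t$. Summing over $t$ gives the result.
\end{proof}

\subsection{The law of the growth order}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $T$ be admissible of shape $\mu$. Its lowerings lead to admissible tableaux, so $D(T)\geq0$, and $U(T)\geq N>0$ by Lemma~\ref{lem:balance}. Let $v(T)$ be $S(\mu)$ times the probability that the chain visits $T$. We claim that
\begin{equation}\label{eq:visits}
v(T)=\frac{w(T)U(T)}{N}.
\end{equation}
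We argue by induction on the sum of the entries. The chain either starts at $T$, or reaches it from a tableau $T^-$ obtained from $T$ by a lowering. By the induction hypothesis, \eqref{eq:flow} and Lemma~\ref{lem:balance},
\[
v(T)=w(T)+\sum_{T^-}\frac{w(T^-)}{N}\,\mathrm{rate}(T^-\to T)
=w(T)\Bigl(1+\frac{D(T)}N\Bigr)=\frac{w(T)U(T)}{N}.
\]

Now let $T'$ be admissible of shape $\mu^+=\mu\cup\{u\}$. Exactly one tableau of shape $\mu$ can be raised to $T'$, namely the one obtained by erasing $u$. By \eqref{eq:visits} and \eqref{eq:flow}, the probability that $T'$ is the first tableau of the chain with a shape other than $\mu$ is $w(T')/(NS(\mu))$. Thus the next shape is $\mu^+$ with probability $S(\mu^+)/(NS(\mu))$, and given this event, the tableau at that moment has law $\pi_{\mu^+}$.

By the Markov property we may iterate. Each sequence of diagrams $\mu=\mu^0\subset\mu^1\subset\cdots\subset\mu^N=\lambda$ with $|\mu^{i+1}|=|\mu^i|+1$ occurs with probability
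\begin{equation}\label{eq:path}
\prod_{i=0}^{N-1}\frac{S(\mu^{i+1})}{(N-i)S(\mu^i)}=\frac{S(\lambda)}{N!\,S(\mu)}.
\end{equation}
This does not depend on the sequence, which proves uniformity.

Finally, every raise increases $\sum_t|\nu^t|$ by at least $1$, and by Lemma~\ref{lem:admissible}(c) this sum can increase by at most $2\delta N$ in total.
\end{proof}

The probability \eqref{eq:path} must be $1/d_{\lambda/\mu}$. Taking $\mu=\emptyset$ and using the hook length formula gives $S(\lambda)=H(\lambda)$. Hence
\begin{equation}\label{eq:OO}
d_{\lambda/\mu}=\frac{N!\,S(\mu)}{H(\lambda)}.
\end{equation}
This identity is not new. It is the Okounkov--Olshanski formula \cite{OO}, with the branching rule applied alternately to rows and columns; compare the Frobenius--Schur functions of \cite{ORV}.

\begin{example}
Let $\lambda=(2,1)$ and $\mu=(1)$, so that $L_1=2$ and $L_2=1$. Under $\pi_\mu$ the corner has entry $1$ with probability $2/3$ and entry $2$ with probability $1/3$.

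If the entry is $2$, the box $(1,2)$ is added at rate $1$ and the box $(2,1)$ at rate $3$. If the entry is $1$, the box $(1,2)$ is added at rate $1$ and the corner is raised to $2$ at rate $1$. So $(1,2)$ appears first with probability $\frac23(\frac12+\frac12\cdot\frac14)+\frac13\cdot\frac14=\frac12$.
\end{example}

\subsection{Implementation}

\begin{lemma}\label{lem:implementation}
After $O(n)$ preprocessing, each step of the chain takes expected time $O(\log N)$.
\end{lemma}

\begin{proof}
Only boxes of $\lambda$ have raises of positive rate. The values to which a box $u$ can be raised form an interval $T(u)<t\leq m(u)$, where $m(u)$ is determined by the entries above $u$ and to its left. Using the partial sums of $(L_t)$, we can add up the rates over any subinterval in constant time.

Store the total rates of the boxes at the leaves of a balanced binary tree whose nodes hold partial sums. We choose $u$ by drawing a uniform integer and descending the tree, and then choose $t$ by binary search. A raise at $u$ changes only the total rates of $u$, of the box to its right and of the box below it. All the integers involved are at most $N^{O(1)}$.
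\end{proof}

\section{Sampling the initial tableau}\label{s:seed}

\subsection{Networks}

Consider horizontal wires, numbered from bottom to top, and write $E_{ij}$ for the matrix units. We use two kinds of matrices, which we call \emph{letters}.
\begin{itemize}
\item An \emph{up letter} is $e_i(a)=I+aE_{i,i+1}$.
\item A \emph{down letter} $g_i(p,q,s)$ is the identity except on the wires $i$ and $i+1$, where it equals $\bigl(\begin{smallmatrix}p&0\\q&s\end{smallmatrix}\bigr)$. The special case $g_i(p,0,1)$ involves only the wire $i$, and is called a \emph{scaling}.
\end{itemize}
A letter $M$ is drawn as a layer with an edge of weight $M_{ij}$ from wire $i$ to wire $j$. A word in the letters, read from left to right, is then a planar network. A \emph{family} is a set of vertex-disjoint paths crossing the network, and its weight is the product of the weights of its edges. We think of the paths as trajectories of particles, and we call unoccupied wires holes.

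By the Lindstr\"om--Gessel--Viennot lemma \cite{Lindstrom,GV}, the total weight of the families joining a set of wires $X$ to a set of wires $Y$ is the $(X,Y)$ minor of the product of the letters. Letters on disjoint wires can be exchanged without changing the families.

We also allow three operations between letters:
\begin{itemize}
\item \emph{top}: add an empty wire above all the others;
\item \emph{bottom}: add an occupied wire below all the others;
\item \emph{cut}: remove the lowest wire, keeping only the families in which it is empty at that point.
\end{itemize}
The numbers of particles and holes at a given point of a network do not depend on the family.

Two kinds of words will be used. A \emph{jump layer} is the product of all the $e_i(1)$, with $i$ increasing. Across it, each particle moves up by any amount, possibly zero, and ends strictly below the initial position of the next particle. A \emph{step layer} with parameters $(\alpha_a,\beta_a)$ consists, for $a$ decreasing, of $e_a(\beta_a)$ followed by the scaling of wire $a$ by $\alpha_a$; the up letter is omitted for the highest wire. Across it, a particle on wire $a$ either stays, with weight $\alpha_a$, or moves to wire $a+1$, with weight $\beta_a$, and the final positions are distinct. In both layers a family is determined by its endpoints.

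\subsection{Stairs tableaux as families of paths}\label{s:encoding}

We call a stairs tableau \emph{bounded} if $T(u)\leq2\ell_{c(u)}$ for every box $u$.

\begin{lemma}\label{lem:bounded}
Admissible tableaux are bounded. Moreover $0\leq w_t(c)\leq2N$ whenever $1\leq t\leq2\ell_c$.
\end{lemma}

\begin{proof}
Let $T$ be admissible and $a=\lceil T(u)/2\rceil$. Then $u\in\lambda^{[2a-1]}$, which means that $u+(a-1,a-1)\in\lambda$. So $\ell_{c(u)}\geq a$.

Next let $a\leq\ell_c$. Then $\lambda_a\geq a+\max(c,0)$ and $\lambda'_a\geq a+\max(-c,0)$, so $w_{2a-1}(c)\geq1$ and $w_{2a}(c)\geq0$. The upper bound holds because $L_t\leq N$ and $|c|\leq N$.
\end{proof}

Given a filling $T$ of $\mu$ by positive integers, put $\inn(u)=\lfloor T(u)/2\rfloor$ and $\out(u)=\lceil T(u)/2\rceil$. The conditions on adjacent entries of a stairs tableau are exactly
\begin{equation}\label{eq:local}
\begin{aligned}
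\inn(v)&<\out(u)&&\text{if $v$ is the right neighbour of $u$},\\
\inn(v)&\geq\out(u)&&\text{if $v$ is the upper neighbour of $u$}.
\end{aligned}
\end{equation}
They imply that $\inn$ and $\out$ are both strictly decreasing along each diagonal of $\mu$.

We build two networks, both starting with no wires. In each of them, after stage $c$ the wires are $1,\dots,\ell_c$, and the $r_c$ particles will sit at the values of $\out$ on the diagonal $c$.

The \emph{leg network} has stages $c=1-\lambda'_1,\dots,-1,0$. Stage $c$ is as follows.
\begin{enumerate}
\item If $\ell_c>\ell_{c-1}$, apply \emph{top}. If $r_c>r_{c-1}$, apply \emph{bottom}, creating a wire $0$.
\item Apply a jump layer.
\item Apply a step layer with $\alpha_a=w_{2a}(c)$ and $\beta_a=w_{2a+1}(c)$.
\item If wire $0$ is present, apply \emph{cut}.
\end{enumerate}
The \emph{arm network} has stages $c=\lambda_1-1,\dots,1,0$. Stage $c$ is as follows.
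\begin{enumerate}
\item If $\ell_c>\ell_{c+1}$, apply \emph{top}.
\item Apply a step layer with $\alpha_a=w_{2a-1}(c+1)$ and $\beta_a=w_{2a}(c+1)$ for $a\leq\ell_{c+1}$. A newly created wire has $\alpha_a=1$.
\item If $r_c>r_{c+1}$, apply \emph{bottom}, creating a wire $0$.
\item Apply a jump layer. If wire $0$ is present, apply \emph{cut}.
\end{enumerate}
A \emph{configuration} is a pair of families, one in each network, ending on the same set of wires. Its weight is the product of their weights.

\begin{lemma}\label{lem:encoding}
Configurations are in weight-preserving bijection with bounded stairs tableaux of shape $\mu$. The tableau can be read from the configuration in time $O(n)$.
\end{lemma}

\begin{proof}
Let $c\leq0$. Let $o_j$ be the value of $\out$ at the box of $\mu$ in column $j$ on the diagonal $c-1$. Let $i_j$ be the value of $\inn$ at the box in column $j$ on the diagonal $c$. Between these two diagonals, \eqref{eq:local} reads $i_j\geq o_j>i_{j+1}$. If $r_c>r_{c-1}$, the last box of the diagonal $c$ has no lower neighbour, which amounts to setting $o_{r_c}=0$. These are the conditions for a jump layer to take $(o_j)$ to $(i_j)$.

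A box with $\inn=a$ has either entry $2a$ and $\out=a$, or entry $2a+1$ and $\out=a+1$. This choice and its weight are recorded by the step layer. The cut excludes the entry $0$, and the range of the wires expresses that the tableau is bounded.

Now let $c\geq0$. Let $o_i$ be the value of $\out$ at the box in row $i$ on the diagonal $c$. Let $b_i$ be the value of $\inn+1$ at the box in row $i$ on the diagonal $c+1$. A box with $\out=a$ has either entry $2a-1$ and $\inn+1=a$, or entry $2a$ and $\inn+1=a+1$, as recorded by the step layer. Conditions \eqref{eq:local} read $o_i\geq b_i>o_{i+1}$, where we set $b_{r_c}=0$ if $r_c>r_{c+1}$. These are the conditions for a jump layer to take $(b_i)$ to $(o_i)$, and the cut ensures that $o_i\geq1$.

Thus the leg network records the entries and weights on the diagonals $c\leq0$. The arm network records those on the diagonals $c\geq1$, together with the values of $\out$ on the diagonal $0$. The two must agree on these last values.
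\end{proof}

\subsection{Rectangular networks}

From now on we renumber the wires from $1$ after each operation. An \emph{$r\times h$ rectangle} is a network on $r+h$ wires, with particles entering on the wires $1,\dots,r$. It has one letter $e_{k+j-1}(a_{k,j})$, with $a_{k,j}>0$, for each $1\leq k\leq r$ and $1\leq j\leq h$. Omitting parameters, the word is
\begin{equation}\label{eq:rectangle}
\prod_{k=r}^{1}\bigl(e_ke_{k+1}\cdots e_{k+h-1}\bigr)
=\prod_{j=1}^{h}\bigl(e_{r+j-1}e_{r+j-2}\cdots e_j\bigr).
\end{equation}
We call the factors on the left \emph{rows} and those on the right \emph{columns}. The two words differ only by exchanges of letters on disjoint wires. For a set $Y$ of $r$ wires, let $Z(Y)$ be the total weight of the families ending on $Y$. It is positive, since each particle can travel along its own row.

\begin{lemma}\label{lem:rectangle}
\begin{enumerate}
\item In every family that leaves wire $1$, the particles use all the letters of the first column.
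\item Each $a_{k,j}$ has the form $Z(Y_1)Z(Y_2)/(Z(Y_3)Z(Y_4))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(k,m)$ be the row in which the particle starting on wire $k$ makes its $m$-th upward move. Then $k\geq\rho(k,1)\geq\rho(k,2)\geq\cdots$. If $k<r$ and particle $k$ makes an $m$-th move, particle $k+1$ must already have made its own, and $\rho(k+1,m)>\rho(k,m)$. So if the lowest particle moves at least $m$ times, then $\rho(k,m)=k$ for all $k$. The case $m=1$ is (a).

The letter $e_{k+h-1}$ occurs only in rows of index at least $k$. So if particle $k$ moves $h$ times, then $\rho(k,m)=k$ for all $m$.

Let $Y_{k,j}$ be the final set when the lowest $k$ particles move $j$ times and the others move $h$ times. By the above, only one family ends on $Y_{k,j}$. Its weight is the product of all the parameters except the $a_{k',j'}$ with $k'\leq k$ and $j'>j$. Hence
\[
a_{k,j}=\frac{Z(Y_{k,j})\,Z(Y_{k-1,j-1})}{Z(Y_{k,j-1})\,Z(Y_{k-1,j})}.\qedhere
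\]
\end{proof}

\subsection{Local moves}

The following matrix identities are classical and can be checked by multiplication. In \eqref{eq:braid} we assume $|i-j|=1$, and in \eqref{eq:cross} we set $p'=p+aq$.
\begin{align}
e_i(x)\,e_i(y)&=e_i(x+y),\label{eq:merge}\\
e_i(x)\,e_j(y)\,e_i(z)&=e_j\Bigl(\frac{yz}{x+z}\Bigr)\,e_i(x+z)\,e_j\Bigl(\frac{xy}{x+z}\Bigr),\label{eq:braid}\\
e_i(a)\,g_i(p,q,s)&=g_i(p',q,ps/p')\,e_i(as/p'),\label{eq:cross}\\
e_{i-1}(a)\,g_i(p,q,s)&=g_i(p,q,s)\,e_{i-1}(ap),\label{eq:below}\\
e_{i+1}(a)\,g_i(p,q,s)&=g_i(p,q,s)\,e_{i+1}(a/s).\label{eq:above}
\end{align}
A \emph{move} replaces a left-hand side by the corresponding right-hand side.

We also use \emph{deletions} at the left end of a network whose particles enter on the wires $1,\dots,r$. There, no family can use the slanted edge of a down letter, or of an up letter $e_i$ with $i\neq r$. Deleting such a letter divides all weights by the same constant.

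\begin{lemma}\label{lem:absorb}
Consider an $r\times h$ rectangle followed by one letter, whose parameters are positive except possibly for $q$. This word can be turned into an $r\times h$ rectangle by moves and at most one deletion. For an up letter $e_i$, the number of moves is $r$ if $i<h$, one if $i=h$, and $h$ if $i>h$. For a down letter it is at most $3\min(r,h)$.
\end{lemma}

\begin{proof}
If $i=h$, apply \eqref{eq:merge} with the last letter of the rectangle.

If $i<h$, use the rows. By \eqref{eq:braid} we have, omitting parameters,
\[
(e_1\cdots e_h)\,e_i=e_{i+1}\,(e_1\cdots e_h),
\]
and this takes one move. The letter crosses each further row in the same way, its index increasing by one each time. It reaches the left end as $e_{i+r}$, and is deleted.

If $i>h$, use the columns. One move gives
\[
(e_{r+h-1}\cdots e_h)\,e_i=e_{i-1}\,(e_{r+h-1}\cdots e_h).
\]
After crossing all the columns the letter is $e_{i-h}$, with $i-h<r$, and it is deleted.

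A down letter $g_i$ is carried to the left end by \eqref{eq:cross}--\eqref{eq:above}, and deleted. It interacts only with the letters $e_{i-1}$, $e_i$ and $e_{i+1}$, each of which occurs at most $\min(r,h)$ times.
\end{proof}

\subsection{Reducing the networks}\label{s:reduction}

We first perturb the two networks, using a small parameter $\varepsilon>0$.
\begin{itemize}
\item We replace every zero weight by $\varepsilon$.
\item After a \emph{top} applied with $r$ particles and $h$ holes, we insert $e_{r+h}(\varepsilon)\cdots e_{h+1}(\varepsilon)$.
\item After a \emph{bottom} applied with $h$ holes, we insert $e_1(\varepsilon)\cdots e_h(\varepsilon)$.
\end{itemize}
Call a configuration \emph{bad} if it uses one of these edges of weight $\varepsilon$. By Lemmas~\ref{lem:admissible}, \ref{lem:bounded} and~\ref{lem:encoding}, the other configurations correspond to the admissible tableaux of shape $\mu$, and their total weight is $S(\mu)\geq1$.

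The perturbed networks have $O(n)$ letters, with weights at most $2N$. So the bad configurations have total weight at most $\varepsilon N^{O(n)}$. Given $A\geq1$, we can therefore choose $\varepsilon=2^{-O(n\log N)}$, a power of $2$, such that
\begin{equation}\label{eq:bad}
\text{the bad configurations have total weight at most }N^{-A}.
\end{equation}

\begin{proposition}\label{prop:reduction}
Using $O(\delta N)$ moves and deletions, together with removals of forced letters, the perturbed networks can be reduced to a network with a single configuration. The reduction takes $O(\delta N)$ arithmetic and bookkeeping operations.
\end{proposition}

\begin{proof}
We read each network from left to right, keeping the part already read in the form of a rectangle. Initially the rectangle is empty.

By \eqref{eq:rectangle}, the letters inserted after a \emph{top} form a new last column, and those inserted after a \emph{bottom} form a new last row. At a \emph{cut} there is at least one hole, and Lemma~\ref{lem:rectangle}(a) shows that the first column is forced. We remove this column and the lowest wire. This divides all weights by a constant and leaves an $r\times(h-1)$ rectangle. Every other letter is absorbed by Lemma~\ref{lem:absorb}.

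A jump layer or a step layer contains each $e_i$ at most once, and at most $r+h$ scalings. Fewer than $h$ of its up letters cost $r$ moves, and fewer than $r$ of them cost $h$ moves. The whole layer therefore costs $O(rh+r+h)$, and so does copying the array of parameters at a \emph{top}, \emph{bottom} or \emph{cut}. Exchanges of letters on disjoint wires cost nothing, since the letters involved in each move are found directly from their indices $(k,j)$.

During stage $c$ we have $r\leq\delta$ and $h\leq h_c+1$. There are at most $2N$ stages, so the total cost is
\[
O\Bigl(\sum_c\delta\,(h_c+1)\Bigr)=O(\delta N).
\]

We are left with two $r_0\times h_0$ rectangles $R$ and $R'$. A pair of families with the same final set is the same thing as a family, from $\{1,\dots,r_0\}$ to itself, in the word formed by $R$ followed by the transpose of $R'$. This transpose consists of $r_0h_0$ down letters. We absorb them into $R$ one by one, at a total cost of $O(r_0h_0^2)$. The $h_0$ boxes of $\lambda/\mu$ on the main diagonal span a square contained in $\lambda/\mu$. Hence $h_0^2\leq N$, and this cost is $O(\delta N)$.

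What remains is a rectangle in which the particles must end where they started. It has a single family, of weight $1$.
\end{proof}

\subsection{Rounding}\label{s:rounding}

We run the reduction in floating-point arithmetic, with mantissas of $O(\log N)$ bits. In each move, every new parameter is the exact expression in the old parameters, \emph{rounded up} with relative error at most $\eta$. Since the expressions involve no subtraction, this takes $O(1)$ operations on mantissas and exponents when $\eta=N^{-O(1)}$.

Fix the sets of occupied wires on both sides of the factor replaced by a move. Let $W$ and $W'$ be the total weights of the families crossing this factor before and after the move. Without rounding they would be equal, being the same minor of the same matrix. Moreover $W'$ is a polynomial in the new parameters, with nonnegative coefficients and degree at most $3$. Therefore
\begin{equation}\label{eq:rounding}
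W\leq W'\leq(1+\eta)^3\,W.
\end{equation}
Let $M=O(N^2)$ be the number of moves. We choose $\eta=N^{-O(1)}$ such that
\begin{equation}\label{eq:eta}
(1+\eta)^{3M}\leq1+N^{-A}\leq2.
\end{equation}

\begin{lemma}\label{lem:exponents}
All nonzero parameters met during the reduction lie between $2^{-N^{O(1)}}$ and $2^{N^{O(1)}}$. In particular their exponents fit in $O(1)$ words.
\end{lemma}

\begin{proof}
Consider first a moment between two absorptions, while one of the two networks is being read. By \eqref{eq:rounding} and \eqref{eq:eta}, the numbers $Z(Y)$ of the current rectangle agree with those of the part already read of the perturbed network, up to a common constant and a factor at most $2$. The latter numbers are nonempty sums of $2^{O(n)}$ products of $O(n)$ weights in $[\varepsilon,2N]$. Lemma~\ref{lem:rectangle}(b) then bounds the parameters of the rectangle.

The same argument applies between two absorptions in the final phase. The original network is then replaced by $R$ followed by the transpose of $R'$, whose parameters we have just bounded.

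During one absorption there are $O(N)$ moves. Each of them combines the travelling letter with parameters that have not yet been modified in this absorption. In \eqref{eq:braid}, the travelling parameter $z$ becomes $yz/(x+z)$. So $|\log z|$ grows by at most $|\log x|+|\log y|+O(1)$. In \eqref{eq:cross}, up to rounding, $q$ and $ps$ are unchanged and $p$ increases by $aq$. In \eqref{eq:below} and \eqref{eq:above} the travelling letter is unchanged. Its parameters therefore stay in the required range, and so do the new parameters that it leaves behind.
\end{proof}

\subsection{Undoing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Take $A=1$. Run the rounded reduction and record all its steps. By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:exponents}, this takes time $O(\delta N)$.

Start from the unique final configuration and undo the steps in reverse order. We represent a configuration by storing, for each letter, the occupation of its wires on both sides. Undoing a deletion or the removal of a forced column is deterministic. To undo a move, keep the configuration outside the replaced factor, and let $W$ and $W'$ be as in \eqref{eq:rounding}. Inside the old factor, choose each compatible family $\gamma$ with probability
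\[
\frac{\mathrm{weight}(\gamma)}{W'}.
\]
These probabilities add up to $W/W'\leq1$. With the remaining probability, declare failure.

Suppose that just before a move is undone, each configuration has been reached with probability $\theta$ times its weight, where $\theta$ is a constant. A given outside part has then been reached with probability $\theta W'$ times its own weight. Hence, once the move is undone, each configuration has again been reached with probability $\theta$ times its weight. The deterministic steps only change the constant.

By induction, conditionally on the absence of failure, we obtain a configuration of the perturbed networks with probability exactly proportional to its weight. By \eqref{eq:rounding} and \eqref{eq:eta}, there is no failure with probability at least $1/2$. We also declare failure if the configuration is bad, which by \eqref{eq:bad} has conditional probability at most $1/2$. Repeating the backward pass until it succeeds gives a tableau with law exactly $\pi_\mu$, after at most $4$ passes on average.

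It remains to bound the cost of one random choice. We must compare a uniform variable in $[0,1]$ with $O(1)$ thresholds, each a ratio of sums of $O(1)$ products of $O(1)$ floating-point numbers. Aligning exponents and discarding negligible terms, we can compute the thresholds within $2^{-b}$ in time $b^{O(1)}$. Reveal $b$ bits of the uniform variable for $b=1,2,4,\dots$, until the comparisons are decided. They are still undecided at precision $b$ with probability $O(2^{-b})$, so the expected cost is $O(1)$. One backward pass thus takes expected time $O(\delta N)$.
\end{proof}

\section{Proofs of the main theorems}\label{s:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sample a tableau with law $\pi_\mu$ using Theorem~\ref{thm:seed}, and run the chain of Theorem~\ref{thm:growth}. The order in which the boxes appear is exactly uniform. By Lemma~\ref{lem:implementation} and \eqref{eq:sizes}, the total expected time is $O(\delta N)+O(n)+O(\delta N\log N)=O(\delta N\log N)$.
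\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Run the rounded reduction with a larger constant $A'$ in place of $A$. Multiply together the constants by which the weights are divided at deletions and at removals of forced columns. The final configuration has weight $1$. So by \eqref{eq:bad}, \eqref{eq:rounding} and \eqref{eq:eta}, this product lies between $S(\mu)$ and $(1+N^{-A'})^2S(\mu)$.

This product, $N!$ and $H(\lambda)$ have $O(\delta N)$ factors in total. They can be evaluated in time $O(\delta N)$ with relative error $N^{-A'}$. We conclude by \eqref{eq:OO}, taking $A'$ large enough.
\end{proof}

\section{Some comments on the running time}

Theorem~\ref{thm:main} does not give a nearly linear sampler for all skew shapes. For straight shapes with a long diagonal the hook walk remains faster. For long thin shapes such as zigzag ribbons, $\delta$ has order $N$ and our bound is quadratic.

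The factor $\delta$ enters twice, through the number of raises in Theorem~\ref{thm:growth} and through the number of moves in Proposition~\ref{prop:reduction}. A faster algorithm along these lines would have to perform both in batches. We do not know whether time $N^{1+o(1)}$ is possible in general, or even whether time $N^{3/2+o(1)}$ is possible without the assumption $|\lambda|=O(N)$.

\end{document}
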